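\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\bn}{{\bf n}}
\newcommand{\bk}{{\bf k}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Arbitrarily Many Stable Branches\\ of Bulk Fermion Stars in Seven Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Degenerate fermions that move in compact extra dimensions can form stars.
Numerical work has found up to two maxima in the mass curve of these stars,
and only one in seven or more dimensions.
We treat the seven dimensional case analytically,
keeping the whole Kaluza-Klein tower and letting the size of the torus vary.
For fermion mass $m$ and compactification radius $b$,
we prove that the number of maxima, and of branches stable against radial perturbations,
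grows at least like $(mb)^{1/3}$.
We give the mass curve in terms of lattice sums,
locate the last stable weakly relativistic star with a sharp constant,
and show that a number of stable stars of order $(mb)^{2/7}$ can have exactly the same mass.
\end{abstract}

\section{Introduction}

Models with large extra dimensions \cite{ADD} raise the question
of how such dimensions would show up in compact stars.\footnote{
Five dimensional neutron stars without excited modes were studied earlier in \cite{Liddle}.}
Kan and Shiraishi \cite{KS} considered a Dirac fermion of mass $m$ on a torus $T^d$ of radius $b$,
including both the Kaluza-Klein (K-K) modes and the variation of the radius inside the star.
Their numerical solutions show that the maximum mass falls as $mb$ grows.
They found two maxima of the mass for some values of $mb$ when $d=1,2$,
and a single maximum when $d\ge3$. They left stability open.

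Later numerical studies hold the radius constant \cite{Horvath,Garani}.
The closest to the present work is that of Garani, Kouvaris, Tytgat and Vandecasteele \cite{Garani}.
They observed that the adiabatic index of the nonrelativistic gas oscillates and tends to $(5+d)/(3+d)$.
They concluded that for $d\ge3$ the star becomes unstable once the excited modes begin to fill.

In this paper we take $d=3$ in the full model of \cite{KS},
and prove that stability is lost and regained arbitrarily many times as $mb$ becomes large.\footnote{
Several stable branches are familiar for matter with phase transitions \cite{Gerlach}.
Two first order transitions can give three stable stars of equal mass \cite{AS},
and more if the phases convert slowly \cite{RS}.
Twin stars also occur with a monotonic sound speed \cite{Essick},
and mass curves with several parts arise from Landau levels \cite{DM}.
The gas studied here is free, and its density and sound speed are continuous.}
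The reason is that the limiting adiabatic index is then exactly $4/3$.
The mass of such a polytrope does not depend on the central density,
so the slope of the mass curve is decided by two small effects.
One is the discreteness of the K-K levels, which gives an oscillating term.
The other is the relativistic correction, which finally removes the oscillations.
We compute both with controlled errors.

In Sec.~2 we set up the equations and construct the stars.
Sec.~3 gives the mass curve and Sec.~4 the stability criterion.
The stable branches are counted in Sec.~5, and Sec.~6 is the conclusion.
We put $\hbar=c=1$ and $\lambda=mb$.
Constants implied by $O(\cdot)$ depend neither on $\lambda$ nor on the central density.

\section{(4+3) dimensional Bulk Fermion Star}

\subsection{Matter}

\subsubsection{Equation of state}

The fermion is periodic on a cubic torus of local radius $be^{\Phi}$, and the temperature is zero.
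Each level $\bn\in\mathbb Z^3$ has four spin states.
In the four dimensional Einstein frame its squared mass is
$e^{-3\Phi}(m^2+e^{-2\Phi}|\bn|^2/b^2)$.
If $\mu$ is the chemical potential in this frame, the number density is
\begin{equation}
\nu=\frac{2e^{-15\Phi/2}}{3\pi^2b^3}f(u),\qquad
f(u)=\sum_{\bn}(u-|\bn|^2)_+^{3/2},\qquad
u=b^2e^{2\Phi}(e^{3\Phi}\mu^2-m^2),
\end{equation}
where $t_+=\max(t,0)$.
The pressure is $P=\int\nu\,d\mu$ at fixed $\Phi$.
We regard the energy density $\varepsilon=\mu\nu-P$ as a function of $\nu$ and $\Phi$,
so that $\partial_\nu\varepsilon=\mu$.

We label a star by the central value of $u$, written $a=x^2$.
Thus the levels with $|\bn|<x$ are occupied at the center.

\subsubsection{Sum over the K-K modes}

As in the theory of the de Haas-van Alphen effect \cite{LK}, we use Poisson summation.
For $u\ge0$ define
\begin{equation}
E_\sigma(u)=\sum_{\bn}\frac{(u-|\bn|^2)_+^\sigma}{\Gamma(\sigma+1)}
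-\frac{\pi^{3/2}u^{\sigma+3/2}}{\Gamma(\sigma+5/2)} .
\end{equation}
Then $E_{\sigma+1}'=E_\sigma$. For $\sigma>1$ one has the absolutely convergent series \cite{SW}
\begin{equation}
E_\sigma(u)=\pi^{-\sigma}\sum_{\bk\ne0}\left(\frac{\sqrt u}{|\bk|}\right)^{\sigma+3/2}
J_{\sigma+3/2}(2\pi|\bk|\sqrt u)=O(u^{(\sigma+1)/2}),
\label{poisson}
\end{equation}
with $\bk\in\mathbb Z^3$. The large argument form of the Bessel function gives
\begin{equation}
E_2(x^2)=\pi^{-3}x^3C(x)+O(x^2),\qquad E_3(x^2)=\pi^{-4}x^4S(x)+O(x^3),
\label{E23}
\end{equation}
where
\begin{equation}
C(x)=\sum_{\bk\ne0}\frac{\cos2\pi|\bk|x}{|\bk|^4},\qquad
S(x)=\sum_{\bk\ne0}\frac{\sin2\pi|\bk|x}{|\bk|^5}.
\label{CS}
\end{equation}

We rescale $f$ as
\begin{equation}
F(\theta)=\frac{8f(a\theta)}{\pi^2a^3}=\theta_+^3+D(\theta),\qquad
D(\theta)=6\pi^{-3/2}a^{-3}E_{3/2}(a\theta_+),
\label{F}
\end{equation}
and put
\begin{equation}
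q=a\,\partial_aF=\theta D'-3D,\qquad Q=\int_0^\theta q=\theta D-4\int_0^\theta D .
\end{equation}
On bounded intervals of $\theta$,
\begin{equation}
D,\ Q=O(a^{-7/4}),\qquad D',\ q=O(a^{-7/8}).
\label{Dbounds}
\end{equation}
The bound on $D$ is Eq.~(\ref{poisson}).
Since $F$ is convex, $F'(\theta)$ lies between the backward and forward difference quotients with step $\tau$.
These equal $3\theta_+^2+O(\tau+a^{-7/4}/\tau)$, and $\tau=a^{-7/8}$ gives the bound on $D'$.

\subsection{Space-Time}

We use the metric
\begin{equation}
ds^2=e^{-3\Phi}\left[-W^2\Delta\,dt^2+\frac{dr^2}{\Delta}+r^2d\Omega^2\right]
+b^2e^{2\Phi}\sum_{i=1}^3d\chi_i^2,\qquad \Delta=1-\frac{2GM_\star(r)}{r}.
\end{equation}
The bracket is the Einstein frame metric.
We require $\Phi\to0$ and $W\to1$ at infinity, so that all stars lie in the same vacuum,
with radius $b$ and Newton constant $G=G_7/(2\pi b)^3$.
The mass of the star is $M=M_\star(\infty)$.

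\subsection{Equations}

In this notation the field equations of \cite{KS} are
\begin{gather}
M_\star'=4\pi r^2\varepsilon+\frac{15}{8G}r^2\Delta\Phi'^2,\qquad
\frac{W'}{W}=\frac{4\pi Gr\mu\nu}{\Delta}+\frac{15}{4}r\Phi'^2,
\label{constraints}\\
(r^2W\Delta\Phi')'=\frac{16\pi G}{15}r^2W\partial_\Phi\varepsilon,\qquad
\mu W\sqrt\Delta=\mu_\infty={\rm const}.
\label{equilibrium}
\end{gather}
The last equation also defines $\mu$ and $u$ outside the star.
The size of relativistic effects is measured by
\begin{equation}
h=\frac{x^2}{\lambda^2},\qquad \eta=\frac{5h}{16}.
\end{equation}
Let $\nu_*=a^3/(12b^3)$, define $\ell$ by $4\pi Gm\nu_*\ell^2=\eta$, and put
\begin{equation}
r=\ell\xi,\quad u=a\theta,\quad \Phi=\eta\psi,\quad GM_\star=\eta\ell y,\quad \nu=\nu_*\hat\rho .
\end{equation}
The unit of mass does not depend on $a$:
\begin{equation}
\frac{\eta\ell}{G}=\frac{5\sqrt{15}}{64\sqrt\pi}\,\lambda^{-3/2}\bar M,\qquad \bar M=G^{-3/2}m^{-2}.
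\label{unit}
\end{equation}

We have $\hat\rho=e^{-15\Phi/2}F(\theta)$ and $\mu=me^{-3\Phi/2}(1+h\theta e^{-2\Phi})^{1/2}$.
Introduce the function $g(t)=\eta^{-1}[(1+hte^{-2\Phi})^{1/2}-1]$,
which is smooth in $t,\Phi,\eta$ and equals $\frac85t$ at $\eta=\Phi=0$. Then
\begin{gather}
\cE\equiv\frac{\varepsilon}{m\nu_*}=e^{-3\Phi/2}\hat\rho+\eta\,\cU,\qquad
\cU=e^{-9\Phi}\int_0^{e^{15\Phi/2}\hat\rho}g(F^{-1}(s))\,ds,
\label{energy}\\
\Pi\equiv\frac{P}{\eta m\nu_*}=e^{-9\Phi}\int_0^\theta g'(t)F(t)\,dt .
\end{gather}
After an integration by parts, each of $\cE$, $\partial_\Phi\cE$, $\cU$, $\partial_\Phi\cU$ and $\Pi$ has the form
\begin{equation}
\alpha(\theta,\Phi,\eta)F(\theta)+\int_0^\theta\beta(t,\Phi,\eta)F(t)\,dt
\label{form}
\end{equation}
with smooth $\alpha,\beta$. In particular no derivative of $F$ appears.

From now on a prime on a radial function means $d/d\xi$, unless $r$ is shown.
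With $y=\xi^3Y$, $\Delta=1-2\eta\xi^2Y$ and a new variable $Z$, the equations read
\begin{equation}
\begin{split}
\psi'&=-\frac{2\xi Z}{5\Delta},\\
\theta'&=2\eta\theta\psi'+\frac58(e^{2\Phi}+h\theta)
\left[\frac32\psi'-\xi\,\frac{Y+\eta\Pi}{\Delta}-\frac{15}{8}\eta\xi\psi'^2\right],\\
(\xi^3Y)'&=\xi^2\left[\cE+\frac{15}{8}\eta\Delta\psi'^2\right],\\
(\xi^3Z)'&=-\frac23\xi^2\partial_\Phi\cE
-\eta\xi^4Z\left[\frac{\cE+\eta\Pi}{\Delta}+\frac{15}{4}\eta\psi'^2\right].
\end{split}
\label{system}
\end{equation}

We also need their variational form.
Put $\rho=\hat\rho/\sqrt\Delta$ and $N(\xi)=\int_0^\xi\rho s^2ds$.
Then $\cN=N(\infty)$ is $m$ times the fermion number, in the unit (\ref{unit}).
For arbitrary $\rho$ and $\psi$, the equation
\begin{equation}
y'={\cal H}\equiv\xi^2\left[\cE(\rho\sqrt\Delta,\eta\psi)+\frac{15}{8}\eta\Delta\psi'^2\right],\qquad y(0)=0,
\label{functional}
\end{equation}
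defines a functional $y_\infty=y(\infty)$.
The second of Eqs.~(\ref{constraints}) says that $W'/W=-\partial_y{\cal H}$. Hence
\begin{equation}
(W\delta y)'=\xi^2W\left[\frac\mu m\sqrt\Delta\,\delta\rho+\eta\,\partial_\Phi\cE\,\delta\psi
+\frac{15}{4}\eta\Delta\psi'\delta\psi'\right].
\label{first}
\end{equation}
At an equilibrium, for $\delta\rho$ supported in the star, Eqs.~(\ref{equilibrium}) turn this into
\begin{equation}
W\delta y=\frac{\mu_\infty}{m}\delta N+\frac{15}{4}\eta\xi^2W\Delta\psi'\delta\psi,
\qquad \delta y_\infty=\frac{\mu_\infty}{m}\delta\cN .
\label{firstlaw}
\end{equation}

\subsection{Solutions}

Let $\vartheta$ be the Lane-Emden function of index three,
\begin{equation}
(\xi^2\vartheta')'=-\xi^2\vartheta_+^3,\qquad\vartheta(0)=1 .
\end{equation}
Its zero is $\xi_1\approx6.89685$, and $\omega=-\xi_1^2\vartheta'(\xi_1)\approx2.01824$ \cite{Chandra}.
We put $V_1=\omega/\xi_1$ and $\xi_2=\xi_1+1$.

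On $[0,\xi_2]$, Eqs.~(\ref{system}) are a system of Volterra equations for $X=(\theta,\psi,Y,Z)$:
\begin{equation}
\begin{aligned}
\theta&=1-\int_0^\xi s\left[\tfrac{5Y+3Z}{8}+\eta R_1\right]ds,&
\psi&=\psi(0)-\int_0^\xi s\left[\tfrac25Z+\eta R_2\right]ds,\\
Y&=\int_0^1t^2[F(\theta)+\eta R_3](t\xi)\,dt,&
Z&=\int_0^1t^2[F(\theta)+\eta R_4](t\xi)\,dt .
\end{aligned}
\label{volterra}
\end{equation}
The $R_i$ are smooth functions of $\xi,\eta,X$ and of expressions of the form (\ref{form}).
They are therefore $C^1$ in $X$, and Lipschitz in $F$ for the supremum norm.

For $\xi\ge\xi_2$ we solve the vacuum equations.
Written for $\theta,\psi,y$ and $z=\xi^3Z$ as functions of $1/\xi$, these are smooth up to $1/\xi=0$.
The values at infinity are thus
\begin{equation}
y_\infty=y+\eta R_5,\quad
\psi_\infty=\psi-\frac{2z}{5\xi_2}+\eta R_6,\quad
\theta_\infty=\theta-\frac{5y+3z}{8\xi_2}+\eta R_7,
\label{exterior}
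\end{equation}
where the right sides are smooth functions of $\eta$ and of the data at $\xi_2$.

Consider Eqs.~(\ref{volterra}) together with $\psi_\infty=0$,
as equations for continuous $X$ and the number $\psi(0)$.
At $\eta=0$, $F=\theta_+^3$ they have the solution $X_0$ given by
\begin{equation}
\theta=\vartheta,\qquad Y=Z=-\vartheta'/\xi,\qquad\psi=\tfrac25V,\qquad V\equiv\vartheta+V_1 .
\end{equation}
The linearization at $X_0$ is invertible.
Indeed the equations for $\theta,Y,Z$ form a linear Volterra system that does not involve $\psi$,
and $\partial\psi_\infty/\partial\psi(0)=1$.
By Eq.~(\ref{Dbounds}), $F\to\theta_+^3$ in $C^1$ as $a\to\infty$.
The implicit function theorem now gives constants $x_0$ and $h_0$
such that there is a unique solution near $X_0$ whenever
\begin{equation}
x\ge x_0,\qquad h\le h_0 .
\label{range}
\end{equation}
We call these solutions the weakly relativistic sequence.
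Below we enlarge $x_0$ and reduce $h_0$ when necessary.

Since $F$ is $C^1$ jointly in $a$ and $\theta$, the solution is $C^1$ in $a$.
Let a dot denote $a\,\partial_a$ at fixed $\xi$ and $\lambda$, so that $\dot\eta=\eta$ and $\dot F=q$.
Inverting the linearization gives, uniformly on $[0,\xi_2]$,
\begin{equation}
\dot X=O(\epsilon_1),\qquad X-X_0=O(\epsilon_2),\qquad
\epsilon_1=a^{-7/8}+\eta,\quad\epsilon_2=a^{-7/4}+\eta .
\label{apriori}
\end{equation}
The function $\theta$ decreases for all $\xi>0$ and vanishes at $\xi_1+O(\epsilon_2)$.
So each solution is a regular, asymptotically flat star of finite radius.

\section{Mass of the Star}

\subsection{Equations}

The function $w=(\xi\vartheta)'$ generates the scaling symmetry of the Lane-Emden equation. It satisfies
\begin{equation}
(\xi^2w')'=-3\xi^2\vartheta_+^2w,\qquad w(0)=1,\qquad w=-V_1\quad(\xi\ge\xi_1).
\label{w}
\end{equation}
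Put $\bar y=\xi^3(5Y+3Z)/8$ and $\bar R=(5R_3+3R_4)/8$. Then
\begin{equation}
\theta'=-\frac{\bar y}{\xi^2}-\eta\xi R_1,\qquad \bar y'=\xi^2[F(\theta)+\eta\bar R],
\label{ybar}
\end{equation}
and $y_\infty=\bar y(\xi_2)+\eta R_5+\frac38\eta\int_0^{\xi_2}\xi^2(R_3-R_4)\,d\xi$.
Differentiating Eq.~(\ref{ybar}) with respect to $\ln a$ and using Eq.~(\ref{w}), we find
\begin{equation}
(w\dot{\bar y}+\xi^2w'\dot\theta)'
=\xi^2w\left[q(\theta)+(F'(\theta)-3\vartheta_+^2)\dot\theta+(\eta\bar R)\dot{}\,\right]
-\xi^3w'(\eta R_1)\dot{}\ .
\label{wronskian}
\end{equation}
By Eq.~(\ref{apriori}), both $\eta R_i$ and $(\eta R_i)\dot{}$ equal $\eta R_i^0+O(\eta\epsilon_1)$,
where $R_i^0$ is evaluated on $X_0$.
We integrate Eq.~(\ref{wronskian}) over $[0,\xi_2]$ and collect all the $R_i^0$ into one constant $B$:
\begin{equation}
\dot y_\infty=-\frac1{V_1}\int_0^{\xi_2}\xi^2w\left[q(\theta)+(F'(\theta)-3\vartheta_+^2)\dot\theta\right]d\xi
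-\omega Bh+O(\eta\epsilon_1).
\label{ydot0}
\end{equation}

Pointwise bounds are too weak to estimate this integral, so we integrate by parts.
Let $\Theta=-\theta'/\xi$ and $\Theta_0=-\vartheta'/\xi$, which is bounded below by a positive constant on $[0,\xi_2]$.
We have $\xi Y'=F(\theta)+\eta R_3-3Y$, and likewise for $Z$.
Hence $\Theta-\Theta_0$ and $\xi(\Theta-\Theta_0)'$ are $O(\epsilon_2)$.
If $H$ and $K$ are $C^1$ and $H(\theta)=0$ for $\theta\le0$, then
\begin{equation}
\int_0^{\xi_2}\xi^2KH'(\theta)\,d\xi=\int_0^{\xi_2}H(\theta)\left(\frac{\xi K}{\Theta}\right)'d\xi .
\label{parts}
\end{equation}

First write $F'(\theta)-3\vartheta_+^2=D'(\theta)+3(\theta_+^2-\vartheta_+^2)$.
The last term is $O(\epsilon_2)$.
For $D'$ we use Eq.~(\ref{parts}) with $H=D$ and $K=w\dot\theta$, where $K$ and $K'$ are $O(\epsilon_1)$.
The terms containing $\dot\theta$ in Eq.~(\ref{ydot0}) therefore contribute $O(\epsilon_1\epsilon_2)$.

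Next take $H=Q$ and $K=w$.
On the right of Eq.~(\ref{parts}), replacing $\theta,\Theta$ by $\vartheta,\Theta_0$
costs $O(\epsilon_2\sup|q|+\epsilon_2\sup|Q|)=O(\epsilon_1\epsilon_2)$.
Undoing the integration by parts, we obtain
\begin{equation}
\dot y_\infty=-\frac1{V_1}\int_0^{\xi_1}\xi^2w\,q(\vartheta)\,d\xi-\omega Bh+O(\epsilon_1\epsilon_2).
\label{ydot}
\end{equation}

For the mass itself, we replace $\dot\theta$ and $\dot{\bar y}$ on the left of Eq.~(\ref{wronskian})
by $\theta-\vartheta$ and $\bar y+\xi^2\vartheta'$. The right side becomes
$\xi^2w[F(\theta)-\vartheta_+^3-3\vartheta_+^2(\theta-\vartheta)+\eta\bar R]-\eta\xi^3w'R_1$.
The first three terms in this bracket equal $D(\vartheta)+O(\epsilon_1\epsilon_2)$. Thus, with the same $B$,
\begin{equation}
y_\infty=\omega-\frac1{V_1}\int_0^{\xi_1}\xi^2w\,D(\vartheta)\,d\xi-\omega Bh+O(\epsilon_1\epsilon_2).
\label{yinf}
\end{equation}

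\subsection{Contribution of the K-K modes}

On $[0,\xi_1]$, $\vartheta=1-\xi^2/6+\cdots$ is an analytic function of $\xi^2$ with nonzero derivative.
Taking $s=\vartheta$ as the variable of integration, we can write
\begin{equation}
\xi^2w\,|d\xi|=(1-s)^{1/2}\Omega(s)\,ds,\qquad\Omega(1)=3\sqrt6,
\end{equation}
with $\Omega$ smooth on $[0,1]$. For any smooth $\Omega$ and $\sigma\ge\frac12$,
\begin{equation}
\int_0^1(1-s)^{1/2}\Omega(s)E_\sigma(as)\,ds
=\frac{\sqrt\pi}{2}\,\Omega(1)\,a^{-3/2}E_{\sigma+3/2}(a)+O(a^{\sigma/2-3/4}).
\label{riesz}
\end{equation}
To prove this, expand $\Omega=\Omega(1)-\Omega'(1)(1-s)+(1-s)^2\Omega_2(s)$.
The beta integral gives
\[
\int_0^1(1-s)^{\gamma-1}E_\sigma(as)\,ds=\Gamma(\gamma)a^{-\gamma}E_{\sigma+\gamma}(a).
\]
This yields the main term, and by Eq.~(\ref{poisson}) it bounds the second term by $O(a^{\sigma/2-3/4})$.
In the third term we integrate by parts three times.
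The boundary terms vanish, and the result is $O(a^{-3}a^{(\sigma+4)/2})$, which is smaller still.

We apply Eq.~(\ref{riesz}) with $\sigma=\frac32$ to $D$,
and with $\sigma=\frac12$ to $sD'(s)=6\pi^{-3/2}a^{-2}sE_{1/2}(as)$.
With Eq.~(\ref{E23}) this gives
\begin{equation}
\begin{split}
\int_0^{\xi_1}\xi^2wD(\vartheta)\,d\xi&=\frac{9\sqrt6}{\pi^5}\frac{S(x)}{x^5}+O(x^{-6}),\\
\int_0^{\xi_1}\xi^2w\,q(\vartheta)\,d\xi&=\frac{9\sqrt6}{\pi^4}\frac{C(x)}{x^4}+O(x^{-5}).
\end{split}
\label{shell}
\end{equation}

\subsection{Relativistic correction}

It remains to find $B$. The derivation of Eq.~(\ref{yinf}) also applies to $F=\theta_+^3$,
where it gives $y_\infty=\omega(1-Bh)+O(h^2)$.
We therefore work with this $F$, following the energy method for white dwarfs \cite{ST}. Here
\begin{equation}
\begin{split}
\cE&=e^{-3\Phi/2}\int_0^{\hat\rho}\left(1+hs^{1/3}e^{\Phi/2}\right)^{1/2}ds\\
&=e^{-3\Phi/2}\hat\rho+\frac65\eta e^{-\Phi}\hat\rho^{4/3}
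-\frac{96}{125}\eta^2e^{-\Phi/2}\hat\rho^{5/3}+\cdots .
\end{split}
\end{equation}
Write $\av{\,\cdot\,}=\int_0^\infty(\cdot)\,\xi^2d\xi$ and $\kappa=N/\xi$.
At fixed $\rho$ and $\psi$, Eq.~(\ref{functional}) gives $y=N+\eta y_1+\cdots$ and
$y_\infty=\cN+\eta\cM_1+\eta^2\cM_2+\cdots$, where $\cM_1=y_1(\infty)$ and
\begin{align}
y_1'&=\xi^2\left[\tfrac65\rho^{4/3}-\rho\kappa-\tfrac32\rho\psi+\tfrac{15}8\psi'^2\right],\\
\cM_2&=\Big\langle-\frac{\rho y_1}{\xi}-\tfrac12\rho\kappa^2+\tfrac32\rho\psi\kappa+\tfrac98\rho\psi^2
-\rho^{4/3}\left(\tfrac65\psi+\tfrac85\kappa\right)\nonumber\\
&\qquad-\tfrac{96}{125}\rho^{5/3}-\tfrac{15}4\kappa\psi'^2\Big\rangle .
\end{align}

The dilation $\rho\to s^3\rho(s\xi)$, $\psi\to s\psi(s\xi)$ preserves $\cN$,
and has exactly the same effect on $y_\infty$ as $\eta\to s\eta$.
By Eq.~(\ref{firstlaw}), an equilibrium therefore obeys
\begin{equation}
\cM_1+2\eta\cM_2=O(\eta^2).
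\label{virial}
\end{equation}
In particular $\cM_1=0$ at $X_0$, which gives $\av{\vartheta_+^4}=2\omega V_1$.
At $X_0$ the functional $\cM_1$ is stationary in $\psi$,
and its derivative with respect to $\rho$ is $\frac85\vartheta-V-\frac32\psi=-\frac85V_1$ inside the star.
The equilibrium differs from $X_0$ by $O(\eta)$,
and its density beyond $\xi_1$ is $O(\eta^3)$.
So $\cM_1=-\frac85V_1(\cN-\omega)+O(\eta^2)$.
Equation (\ref{virial}) now gives $\cN-\omega=5\eta\cM_2/(4V_1)+O(\eta^2)$ and $y_\infty=\cN+O(\eta^2)$.
Hence
\begin{equation}
B=-\frac{25}{64}\frac{\cM_2}{\omega V_1},
\label{BM}
\end{equation}
with $\cM_2$ evaluated at $X_0$.

At $X_0$ we have $\rho=\vartheta_+^3$, $\psi=\frac25V$, $\kappa=-\xi V'$ and $\int_\xi^\infty\rho s\,ds=V-\kappa$.
Integrating the term with $y_1$ by parts,
\begin{equation}
\begin{split}
\cM_2=\Big\langle&\rho\left(\tfrac{39}{50}V^2+V\kappa-\tfrac32\kappa^2\right)
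-\vartheta_+^4\left(\tfrac{42}{25}V+\tfrac25\kappa\right)\\
&-\tfrac{96}{125}\vartheta_+^5-\tfrac3{10}(V+\kappa)V'^2\Big\rangle .
\end{split}
\end{equation}
Let $I=\av{\vartheta_+^5}$ and $I_0=\omega V_1^2$.
From $V=\vartheta+V_1$ and integration by parts,
\begin{gather*}
\av{\rho V^2}=I+5I_0,\qquad\av{\vartheta_+^4V}=I+2I_0,\\
\av{\vartheta_+^4\kappa}=\tfrac35I,\qquad\av{\rho V\kappa}=\tfrac35I+\tfrac32I_0,\\
2\av{VV'^2}=\av{\rho V^2},\quad2\av{\kappa V'^2}=3\av{\rho\kappa^2},\quad
\av{(V+\kappa)V'^2}=2\av{\rho V\kappa}.
\end{gather*}
The last line implies $\av{\rho\kappa^2}=\frac7{15}I+\frac13I_0$. Altogether
\begin{equation}
\cM_2=-\frac{296}{125}I+\frac{16}{25}I_0 .
\label{M2}
\end{equation}
The Cauchy-Schwarz inequality $\av{\vartheta_+^4}^2\le\av{\vartheta_+^3}\av{\vartheta_+^5}$ says that $I\ge4I_0$.
Therefore $\cM_2<0$ and $B>0$.

\subsection{Analytical Results}

Define\footnote{
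For the decimals we use $I\approx0.788$.
With $\Phi$ held at zero, the method of Sec.~3.3 gives the usual relativistic correction of the index three polytrope,
which is $-(I+I_0/2)$ in Lane-Emden units.
The coefficient tabulated in \cite{ST} then gives $I+I_0/2=0.918294\,\omega^{7/3}(4\pi)^{-2/3}$.
No proof depends on this value.}
\begin{gather}
M_C=\frac{5\sqrt{15}\,\omega}{64\sqrt\pi}\frac{\bar M}{(mb)^{3/2}}\approx0.345\,\frac{\bar M}{(mb)^{3/2}},\\
A=\frac{9\sqrt6\,\xi_1}{\pi^4\omega^2}\approx0.383,\qquad
B=\frac{\xi_1(37I-10I_0)}{40\,\omega^2}\approx1.16 .
\end{gather}
Equations (\ref{ydot}), (\ref{yinf}), (\ref{shell}), (\ref{BM}) and (\ref{M2}) prove the following.

\begin{result}
Uniformly in the range (\ref{range}), with $h=x^2/(mb)^2$ and the sums (\ref{CS}),
\begin{align}
\frac{M}{M_C}&=1-\frac A\pi\frac{S(x)}{x^5}-Bh+O(x^{-21/4}+hx^{-7/4}+h^2),
\label{mass}\\
\frac{x}{2M_C}\frac{dM}{dx}&=-A\frac{C(x)}{x^4}-Bh+O(x^{-5}+hx^{-7/4}+h^2).
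\label{slope}
\end{align}
\end{result}

\section{Stability of the Star}

A positive slope of the mass curve does not by itself imply stability,
and here the size of the torus is a further degree of freedom.
For a fluid in general relativity a turning point principle is known \cite{HTWW,HL}.
We prove the version needed for our system.

\subsection{Equations}

We allow the fluid and $\Phi$ to depend on $t$ and $r$, keeping the fermion number and $b$ fixed.
Let $\zeta$ be the perturbation of the number of fermions inside $r$, and $v$ the radial velocity.
Velocities enter Eqs.~(\ref{constraints}) only quadratically,
so these still determine $M_\star$ and $W$ to first order.
The linearized continuity, Euler and scalar equations are
\begin{gather}
\partial_t\zeta=-4\pi r^2\nu W\sqrt\Delta\,v,\qquad
\frac{\mu}{\sqrt\Delta}\,\partial_tv=-\partial_r\,\delta(\mu W\sqrt\Delta),\\
\frac{15r^2}{4GW\Delta}\,\partial_t^2\delta\Phi
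=\delta\left[\frac{15}{4G}\partial_r(r^2W\Delta\,\partial_r\Phi)-4\pi r^2W\partial_\Phi\varepsilon\right].
\end{gather}
By Eq.~(\ref{first}), the forces are the linearized gradient of $-M$.
The system is thus symmetric, and it conserves
\begin{equation}
\frac12\int\left[\frac{\mu(\partial_t\zeta)^2}{4\pi r^2\nu W\Delta}
+\frac{15r^2(\partial_t\delta\Phi)^2}{4GW\Delta}\right]dr+\frac12\delta^2M .
\end{equation}
We call a star {\em stable} if $\delta^2M$ is positive definite on perturbations with $\delta\cN=0$.
The conserved energy then bounds the perturbation for all time.
We call it {\em unstable} if $\delta^2M$ takes a negative value there,
in which case there is an exponentially growing solution.

\subsection{Second variation}

Let $p=(\delta\rho,\delta\psi)$, with $\delta\rho$ supported in the star and $\delta\psi(\infty)=0$. We use the norm
\begin{equation}
\|p\|^2=\av{\delta\rho^2/F'(\theta)}+\av{\delta\psi'^2}.
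\end{equation}
The Cauchy-Schwarz inequality gives
$\delta N=O(\min(1,\xi^{3/2}))\|p\|$ and $|\delta\psi|\le\xi^{-1/2}\|p\|$.
By Eq.~(\ref{firstlaw}), $\delta y-\delta N=O(\eta\min(1,\xi^{3/2}))\|p\|$.

From Eq.~(\ref{functional}), $\delta^2y_\infty=\int W\,d^2{\cal H}\,d\xi$,
where $d^2{\cal H}$ is the Hessian of $\cal H$ in $(y,\rho,\psi,\psi')$,
applied to $(\delta y,\delta\rho,\delta\psi,\delta\psi')$.
Only the term $\cU$ in Eq.~(\ref{energy}) needs care.
Regard it as a function of $\Phi$ and $\tilde\rho=e^{15\Phi/2}\rho\sqrt\Delta=F(\theta)$.
Then $\partial_{\tilde\rho}^2\cU=(\frac85+O(\eta))/F'(\theta)$,
and its other derivatives up to second order are bounded. Moreover
\[
\delta\tilde\rho=(1+O(\eta))\,\delta\rho+O(\eta)F(\theta)\left(|\delta\psi|+|\delta y|/\xi\right),
\]
and $F^2/F'\le\theta F$ is bounded, by convexity. It follows that
\begin{equation}
\frac{\delta^2y_\infty}{\eta}
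=\av{\frac85\frac{\delta\rho^2}{F'}-\frac{2\,\delta\rho\,\delta N}{\xi}-3\,\delta\rho\,\delta\psi+\frac{15}4\delta\psi'^2}
+O(\eta)\|p\|^2 .
\end{equation}
Let $\delta V=(-\nabla^2)^{-1}\delta\rho$ and $\chi=\delta\rho/\sqrt{F'}$. Completing the square,
\begin{equation}
\frac{\delta^2y_\infty}{\eta}=\frac85\av{\chi(1-T)\chi}
+\frac{15}4\av{\left(\delta\psi'-\tfrac25\delta V'\right)^2}+O(\eta)\|p\|^2,
\label{hessian}
\end{equation}
where $T=\sqrt{F'}(-\nabla^2)^{-1}\sqrt{F'}$ acts on radial functions.

As $a\to\infty$ and $\eta\to0$, $F'(\theta)\to3\vartheta_+^2$ uniformly.
So $T$ converges in norm to the corresponding compact operator $T_0$.
By the Birman-Schwinger principle and Sturm's theorem \cite{RSimon},
the number of eigenvalues of $T_0$ above $1$ equals the number of zeros of the function $w$ in Eq.~(\ref{w}).
Also, $1$ is an eigenvalue only if $w(\infty)=0$.
Now $w'=-\xi\vartheta_+^3$, so $w$ decreases from $1$ to $-V_1$ and has exactly one zero.
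Hence, in the range (\ref{range}), $\delta^2M$ has one negative direction,
and is positive definite and coercive on a complement of it.

We impose the constraint by the standard argument of \cite{GSS}.
Let $p_0$ be the derivative of $(\nu/\sqrt\Delta,\Phi)$ along the sequence with respect to $a$, at fixed $r$.
Its density component is $O(F')$, so $p_0$ has finite norm.
Write $N_F$ for the fermion number.
Differentiating the equilibrium condition $\delta M=\mu_\infty\delta N_F$ along the sequence gives
\begin{equation}
\delta^2M(p_0,p)=\frac{d\mu_\infty}{da}\,\delta N_F(p),\qquad
\delta^2M(p_0,p_0)=\frac1{\mu_\infty}\frac{d\mu_\infty}{da}\frac{dM}{da}.
\end{equation}
Since $\mu_\infty^2=m^2(1+h\theta_\infty)$, Eqs.~(\ref{exterior}) and (\ref{apriori}) give
\[
a\,\frac{d\mu_\infty^2}{da}=m^2h(\theta_\infty+\dot\theta_\infty)=-m^2h\,(V_1+O(\epsilon_1))<0 .
\]
The perturbations with $\delta N_F=0$ therefore form the orthogonal complement of $p_0$ with respect to $\delta^2M$.
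If $dM/da>0$, then $p_0$ is the negative direction and the complement is positive definite.
If $dM/da<0$, then $p_0$ is a positive direction and the negative one lies in the complement.

\subsection{Analytical Results}

We have proved the following criterion.

\begin{result}
A star in the range (\ref{range}) is stable if $dM/dx>0$.
If $dM/dx<0$, it is unstable, with exactly one negative direction.
\end{result}

\section{Sequences of Stable Stars}

\subsection{Lattice sums}

Let $L_n=\sum_{\bk\ne0}|\bk|^{-n}$. The tabulated values are $L_4\approx16.5323$ and $L_5\approx10.3775$ \cite{JI}.
The six vectors with $|\bk|=1$ contribute $6\sin2\pi x$ to $S(x)$,
and all the others together contribute at most $L_5-6$ in absolute value.
So for every integer $j$,
\begin{equation}
S(j+\tfrac14)\ge s_0,\qquad S(j+\tfrac34)\le-s_0,\qquad s_0=12-L_5>0 .
\label{signs}
\end{equation}

We also need the infimum of $C$.
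Let $r_3(n)$ count the vectors with $|\bk|^2=n$. Since $r_3(4n)=r_3(n)$,
\begin{equation}
C(x)=\sum_{4\nmid n}\frac{r_3(n)}{n^2}\,\phi(2\pi\sqrt n\,x),\qquad
\phi(t)=\sum_{l\ge0}\frac{\cos2^lt}{16^l}.
\end{equation}
From $1-\cos2^lt\le4^l(1-\cos t)$ we get $\phi(\pi+t)-\phi(\pi)\ge\frac23(1-\cos t)$.
The minimum of $\phi$ is thus $\phi(\pi)=-\frac{14}{15}$, while $\phi(0)=\frac{16}{15}$.
As $C(0)=L_4$, this proves $C\ge-\frac78L_4$.

Every $n$ not divisible by $4$ is an odd square times a squarefree integer $s$.
The numbers $\sqrt s$ are linearly independent over the rationals \cite{Bes}.
By Kronecker's theorem we can choose $x$ so that any finite set of the $\sqrt s\,x$
is as close as we like to $\frac12$ modulo $1$. Therefore
\begin{equation}
\inf C=-\frac78L_4 .
\label{infC}
\end{equation}
Since $C$ is almost periodic, for each $\epsilon>0$ there is a length such that
every interval of this length contains a point with $C<\inf C+\epsilon$.

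\subsection{Counting}

Define
\begin{equation}
c_1=\left(\frac{2As_0}{\pi B}\right)^{1/6},\qquad
c_2=\left(\frac{7AL_4}{8B}\right)^{1/6},\qquad
c_3=\left(\frac{As_0}{\pi B}\right)^{1/7}.
\end{equation}

{\em Branches.}
Fix $c<c_1$ and let $j\le c\lambda^{1/3}$.
For $j\le x\le j+2$ the error in Eq.~(\ref{mass}) is $O(j^{-21/4})$.
By Eq.~(\ref{signs}),
\begin{align}
M(j+\tfrac34)-M(j+\tfrac14)&\ge\frac{M_C}{j^5}\left[\frac{2As_0}{\pi}-\frac{Bj^6}{\lambda^2}-O(j^{-1/4})\right],\\
M(j+\tfrac34)-M(j+\tfrac54)&\ge\frac{M_C}{j^5}\left[\frac{2As_0}{\pi}-O(j^{-1/4})\right].
\end{align}
Both are positive once $j$ exceeds a constant that depends only on $c$.
By Result 2, there is then a stable star in $(j+\frac14,j+\frac34)$
and an unstable star in $(j+\frac34,j+\frac54)$.
The mass has a local maximum in $(j+\frac14,j+\frac54)$.

{\em The last stable star.}
We rewrite Eq.~(\ref{slope}) as
\begin{equation}
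\frac{x^5}{2M_C}\frac{dM}{dx}=-AC(x)-\frac{Bx^6}{\lambda^2}\left[1+O(x^{-7/4}+h)\right]+O(x^{-1}).
\end{equation}
Choose $x_0$ and $h_0$ so that the bracket exceeds $\frac12$, and fix $c>c_2$.
For $c\lambda^{1/3}\le x\le2c\lambda^{1/3}$ the bracket tends to $1$ as $\lambda\to\infty$,
so Eq.~(\ref{infC}) makes the right side negative.
For larger $x$ it is negative because $x^6/\lambda^2\ge64c^6$.
If instead $0<c<c_2$, there is a point within a bounded distance of $c\lambda^{1/3}$
at which $C$ is close to its infimum. There the right side is positive.

{\em Equal masses.}
Fix $c<c_3$ and let $j\le c\lambda^{2/7}$.
For $j$ above a constant, Eqs.~(\ref{mass}) and (\ref{signs}) give $M(j+\frac14)<M_C<M(j+\frac34)$.
These finitely many inequalities remain true if $M_C$ is replaced by any sufficiently close value.
By Sard's theorem, almost every such value is a regular value of $M$.
At its first crossing in $(j+\frac14,j+\frac34)$ we then have $dM/dx>0$, so that star is stable.

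\subsection{Analytical Results}

Letting $c$ tend to $c_1$, $c_2$ and $c_3$ in these three arguments, we reach our main result.

\begin{result}
As $mb\to\infty$, the weakly relativistic sequence in seven dimensions has the following properties.
\begin{enumerate}
\item[(i)] It has at least $(c_1-o(1))(mb)^{1/3}$ local maxima of the mass,
and at least that many stable branches separated by unstable stars. Here $c_1\approx0.84$.
\item[(ii)] The supremum of $x$ over its stable stars is $(c_2+o(1))(mb)^{1/3}$, where $c_2\approx1.30$.
\item[(iii)] Almost every mass sufficiently close to $M_C$ is shared by
at least $(c_3-o(1))(mb)^{2/7}$ distinct stable stars, where $c_3\approx0.78$.
\end{enumerate}
\end{result}

\subsection{Other boundary conditions}

In \cite{KS} the radius is fixed at the center instead of at infinity.
This replaces $\psi_\infty=0$ by $\psi(0)=0$, and changes only the constant $B$ in Eq.~(\ref{mass}).
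The same is true if the mass is read off at the surface.
Whatever the new constant is, the first argument of Sec.~5.2 works for small $c$.
So the number of maxima is at least a constant times $(mb_0)^{1/3}$ in their convention too,
where $b_0$ is the central radius.

They also asked about antiperiodic fermions, for which their numerical calculation was inconclusive.
For a fermion antiperiodic on all three circles, $\bn$ is shifted by $(\frac12,\frac12,\frac12)$.
The terms in Eqs.~(\ref{poisson}) and (\ref{CS}) acquire the factor $(-1)^{|\bk|^2}$.
The function $F$ is still convex and obeys Eq.~(\ref{Dbounds}), so Secs.~2--4 are unchanged.
In Eq.~(\ref{signs}) the two points exchange roles.
In the proof of Eq.~(\ref{infC}), $\phi(t)$ becomes $\phi(t+\pi)$ for odd $n$,
and we take $\sqrt s\,x$ near an integer for odd $s$.
Hence Results 1--3 hold with the same constants.

\section{Conclusion}

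We have obtained the mass curve and the radial stability of weakly relativistic bulk fermion stars
with three extra dimensions and many occupied K-K levels.
The mass oscillates near $M_C\propto(mb)^{-3/2}$, which makes the decrease with $mb$ found in \cite{KS} explicit for these stars.
The single maximum reported there does not persist at large $mb$.
Stability returns at least once for each unit increase of $x$, from a fixed value of $x$ up to about $0.84\,(mb)^{1/3}$.
The relativistic correction ends the stable branches at about $1.30\,(mb)^{1/3}$.

As an illustration, take $m=1\,{\rm TeV}$ and $mb=10^4$, and keep only the leading terms.
Then $M_C\approx1.1\times10^{18}\,{\rm kg}$ and the radius is $\xi_1\ell\approx(0.9\,{\rm m})/x^2$.
The two values of $x$ just quoted are $18$ and $28$.
Stars on different branches thus have nearly the same mass but very different radii.
These figures are only indicative, since we have not made $x_0$, $h_0$ or the error constants explicit.

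Our count of the branches is a lower bound, and there may be additional narrow ones.
The stability proved here is linear, and concerns spherical perturbations
that keep the torus cubic and do not depend on its coordinates.
We have not treated stars with $h>h_0$.
As in \cite{KS}, the gas is free and cold, and $\Phi$ has no potential.
It would be of interest to find how much temperature the branches can survive,
and whether they persist on anisotropic tori, where the shape of the torus also varies inside the star.

\end{document}
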